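\documentclass[a4paper,11pt,leqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathrsfs}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newtheorem{question}[thm]{Question}
\newtheorem{parg}[thm]{}

\newcommand{\pr}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\ol}{\mathscr{O}}
\newcommand{\E}{\mathscr{E}}
\newcommand{\U}{\mathscr{U}}
\newcommand{\I}{\mathscr{I}}
\newcommand{\Nb}{\mathscr{N}}
\newcommand{\NE}{\operatorname{NE}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Chow}{\operatorname{Chow}}
\newcommand{\Rat}{\operatorname{RatCurves}^n}

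\title[Locally unsplit families of different degrees]{Locally unsplit families of rational curves of different degrees on Fano manifolds of Picard number one}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14J45, 14H10, 16G20}

\begin{document}

\begin{abstract}
We show that on a Fano manifold of Picard number one, a locally unsplit dominating family of rational curves need not have minimal degree. For all coprime integers $2\le a<b$ and all $r\ge 1$, we construct a Fano manifold of Picard number one and index $r$ with such families in anticanonical degrees $ra$ and $rb$. The examples are complete intersections in moduli spaces of quiver representations. The same method gives Fano manifolds of Picard number $6$ and arbitrary pseudoindex whose cone of curves contains an integral class of anticanonical degree one.
\end{abstract}

\maketitle

{\small\tableofcontents}

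\section{Introduction}
\noindent
Let $X$ be a Fano manifold of dimension $n$. An irreducible component $V$ of $\Rat(X)$ is a \emph{dominating family of rational curves} if its members sweep out a dense subset of $X$. There are two common ways of saying that such a family is minimal.

The first is numerical: $V$ has \emph{minimal degree} if, for some ample divisor, no dominating family has smaller degree. The second is geometric: $V$ is \emph{locally unsplit} if its members through a general point form a proper family. The first property implies the second. The second is the one needed to define the variety of minimal rational tangents (VMRT), and Hwang and Mok \cite{HM04} call any locally unsplit dominating family a \emph{minimal component}. As in \cite{Miy04}, we write $l_X$ for the least anticanonical degree of a dominating family.

When the Picard number $\rho_X$ is larger than one, the two notions are known to differ.

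\begin{example}
The two families of lines in $\pr^1\times\pr^2$ are locally unsplit, of anticanonical degrees $2$ and $3$. Each has minimal degree for a suitable polarization. Casagrande and Druel \cite[\S 5]{CD15} construct Fano manifolds with $\rho_X=3$ and a locally unsplit dominating family that has minimal degree for no polarization.
\end{example}

In these examples the families being compared have independent numerical classes. The theory of VMRTs, however, is mostly applied to manifolds of Picard number one, where the following question is implicit in the use of both definitions.

\begin{question}\label{question}
Let $X$ be a Fano manifold with $\rho_X=1$. Does every locally unsplit dominating family of rational curves on $X$ have anticanonical degree $l_X$?
\end{question}

The VMRT of a family of anticanonical degree $p+2$ has dimension $p$. So the question also asks whether the dimension of the VMRT depends only on $X$. For families of the largest degrees there are positive results.

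\begin{thm}[\cite{CMSB02}, \cite{Hwa13}]
Let $X$ be a Fano manifold of dimension $n\ge 3$ with $\rho_X=1$, and let $V$ be a locally unsplit dominating family. If $V$ has anticanonical degree $n+1$, then $X\cong\pr^n$. If $V$ has anticanonical degree $n$ and its VMRT at a general point is smooth, then $X$ is a quadric. In both cases the degree of $V$ is $l_X$.
\end{thm}

Our main result is that the answer to Question \ref{question} is negative, in every index. We know of no earlier counterexample.

\begin{thm}\label{main}
Fix integers $a$, $b$, $r$, and $D$, such that $2\le a<b\le D$, $\gcd(a,b)=1$, and $r\ge 1$. Then there exist a Fano manifold $X$, with $\Pic(X)=\Z H$ and $-K_X=rH$, and a dense open subset $X_0\subset X$, with the following properties.
\begin{enumerate}[1)]
\item Let $\Gamma\subset X$ be a connected union of rational curves, with $H\cdot\Gamma\le D$ and $\Gamma\cap X_0\neq\emptyset$. Then the $H$-degree of every irreducible component of $\Gamma$ belongs to $\Z_{\ge0}\,a+\Z_{\ge0}\,b$.
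\item $X$ has dominating families of rational curves of anticanonical degrees $ra$ and $rb$, and $l_X=ra$.
\item Every dominating family of anticanonical degree $ra$ or $rb$ is locally unsplit.
\end{enumerate}
\end{thm}

For instance, there is a Fano manifold of Picard number one and index one on which both conics and cubics form minimal components. One of its VMRTs is finite, and another is a curve. Letting $b$ grow, we see that the degree of a locally unsplit dominating family cannot be bounded in terms of $l_X$, even when $\rho_X=1$.

The manifold $X$ is a general complete intersection in a moduli space $M$ of Kronecker modules with a large number $m$ of arrows. On $M$, the rational curves whose degree is not in $\Z_{\ge0}\,a+\Z_{\ge0}\,b$ are confined to a closed subset $\Sigma$ of codimension about $m$. Passing from $M$ to $X$ lowers the index from $m$ to $r$, while $\Sigma$ keeps its codimension. As a result, chains of curves of small degree can no longer join $\Sigma$ to a general point.

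\medskip

The construction also bears on the degrees of all rational curves, dominating or not. Let $\iota_X$ be the \emph{pseudoindex} of $X$, that is, the least anticanonical degree of a rational curve. Let $\nu_X\le\iota_X$ be the least anticanonical degree of a non-zero integral class in the cone of curves $\NE(X)$. If $\rho_X=1$, then $\nu_X$ is the index of $X$, and the equality $\nu_X=\iota_X$ is the problem of the existence of lines \cite[Problem V.1.13]{Kol96}. The equality holds for toric Fano manifolds (see Remark \ref{toric}). We show that in general it fails by an arbitrary amount, with fixed Picard number.

\begin{thm}\label{second}
For every integer $N\ge 1$ there exists a Fano manifold $X$ with $\rho_X=6$, $\nu_X=1$, and $\iota_X=N$.
\end{thm}

Theorem \ref{second} does not settle the existence of lines when $\rho_X=1$.

\begin{parg}{\bf Outline of the paper.}
Section \ref{notations} collects the standard facts that we use, and two elementary lemmas.

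In section \ref{quivers} we study moduli spaces of representations of a complete bipartite quiver, keeping the dimension vector fixed and letting the number of arrows grow. We show that the multiple of the polarization needed for very ampleness stays bounded (Lemma \ref{veryample}). We then restrict the degrees of rational curves (Lemma \ref{degrees}) and construct explicit ones (Lemma \ref{curves}).

Theorem \ref{main} is proved in section \ref{proofmain}, and Theorem \ref{second} in section \ref{proofsecond}.
\end{parg}

\section{Notations and preliminaries}\label{notations}
All varieties are defined over $\C$. For families of rational curves we follow \cite[\S II.2 and IV.2]{Kol96}. A numerical class of one-cycles is \emph{integral} if it has integer degree on every line bundle.

A morphism $g\colon\pr^1\to Y$ to a smooth variety is \emph{free} if $g^*T_Y$ is globally generated. We use the following facts, see \cite[Theorem II.1.7, \S II.2, and \S II.3]{Kol96}.
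\begin{itemize}
\item If $g$ is free, then the scheme of morphisms $\pr^1\to Y$ sending $0$ to $g(0)$ has dimension $\deg g^*T_Y$ at $g$.
\item A family of rational curves containing a free curve is dominating.
\item A smooth free rational curve in a fiber of a smooth morphism deforms to a smooth free rational curve in every nearby fiber.
\item If $Y$ is projective, a limit in $\Chow(Y)$ of integral rational curves is supported on a connected union of rational curves.
\end{itemize}

We also need the Lefschetz theorem in the following form \cite[Theorem 7.1.1]{Laz04}. Let $M$ be a projective manifold, and $X\subset M$ a smooth complete intersection of ample divisors, with $\dim X\ge 3$. Then $X$ is connected, and $H^2(M,\Z)\cong H^2(X,\Z)$. If $M$ and $X$ are both Fano, this gives $\Pic(M)\cong\Pic(X)$.

\begin{lemma}\label{trivialkernel}
Let $\mathscr{G}$ be a non-zero globally generated vector bundle on $\pr^1$, of degree $q$. Then there is a surjection $\mathscr{G}\to\ol_{\pr^1}(q)$ whose kernel is a trivial bundle.
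\end{lemma}
\begin{proof}
The locus where $\rk\mathscr{G}-1$ general sections are linearly dependent has codimension at least $2$, so it is empty. These sections span a trivial subbundle, with quotient $\det\mathscr{G}$.
\end{proof}

\begin{lemma}\label{conditions}
Let $M$ be a projective variety, $H$ a Cartier divisor, and $k_0\ge1$ an integer such that $hH$ is very ample for every $h\ge k_0$. Let $\Gamma\subset M$ be a reduced curve, and set $\delta:=H\cdot\Gamma$. Then for every $h\ge k_0$ the restriction map
$$H^0(M,hH)\longrightarrow H^0(\Gamma,hH_{|\Gamma})$$
has rank at least $h\delta-2k_0\delta-k_0^2\delta^2$.
\end{lemma}
\begin{proof}
Three general sections of $k_0H$ map $\Gamma$ birationally onto a reduced plane curve of degree $q:=k_0\delta$. For $j\ge q$, the forms of degree $j$ cut on this plane curve a space of dimension $jq-q(q-3)/2$. Hence for every $j\ge 0$ the restriction map for $jk_0H$ has rank at least $jq-q^2$.

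Write $h=jk_0+h'$ with $j\ge 0$ and $k_0\le h'<2k_0$, and multiply by a section of $h'H$ that does not vanish identically on any component of $\Gamma$. We find that the restriction map for $hH$ has rank at least $(h-h')\delta-q^2$, which gives the statement.
\end{proof}

\section{Rational curves on moduli spaces of bipartite quivers}\label{quivers}

\begin{parg}\label{data}
Let $I=I_-\sqcup I_+$ be a finite set, with $I_-$ and $I_+$ non-empty. We fix $d\in\Z_{>0}^I$, and $\theta\in\Z^I$ such that $\theta_i<0$ for $i\in I_-$ and $\theta_j>0$ for $j\in I_+$. We write $\theta(e):=\sum_{i\in I}\theta_ie_i$ and $|d|:=\sum_{i\in I}d_i$. A \emph{subvector} is a vector $e\in\Z^I$, different from $0$ and $d$, with $0\le e_i\le d_i$ for every $i\in I$. We assume that
\begin{equation}\label{coprime}
\theta(d)=0,\quad\text{and}\quad\theta(e)\neq0\ \text{ for every subvector }e.
\end{equation}
In particular $d$ is primitive. We also fix positive integers $t$ and $n_{ij}$, for $i\in I_-$ and $j\in I_+$, such that
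\begin{equation}\label{balanced}
\sum_{j\in I_+}n_{ij}d_j=-t\theta_i\quad(i\in I_-),\qquad
\sum_{i\in I_-}n_{ij}d_i=t\theta_j\quad(j\in I_+).
\end{equation}
This is always possible: one can take $n_{ij}=-\theta_i\theta_j$ and $t=\sum_{j\in I_+}\theta_jd_j$. Set
$$U:=\bigoplus_{i\in I_-,\,j\in I_+}\Hom(\C^{d_i},\C^{d_j})^{\oplus n_{ij}},\qquad
G:=\Big(\prod_{i\in I}\GL_{d_i}\Big)\Big/\C^*,\qquad u:=\dim U.$$
\end{parg}

\begin{parg}\label{moduli}
A point of $U^m=U\otimes\C^m$ is a representation, with dimension vector $d$, of the quiver having $mn_{ij}$ arrows from $i\in I_-$ to $j\in I_+$. It is \emph{stable} if $\theta(\dim F)>0$ for every non-zero proper subrepresentation $F$.

Suppose that stable points exist. By \eqref{coprime} and \cite{Kin94}, they form a principal $G$-bundle over a projective manifold $M_m$. This is a fine moduli space, with universal bundles $\U_i$ of rank $d_i$, defined up to a common twist. The line bundle
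$$H:=\bigotimes_{i\in I}(\det\U_i)^{\otimes\theta_i}$$
is ample; we write its powers additively. Let $\E:=\bigoplus_{i,j}(\U_i^*\otimes\U_j)^{\oplus n_{ij}}$ be the vector bundle associated to $U$. Then $T_{M_m}$ is the quotient of $\E^{\oplus m}$ by the adjoint bundle of $G$, which has trivial determinant. Hence \eqref{balanced} gives
\begin{equation}\label{canonical}
-K_{M_m}=mtH.
\end{equation}
For these Fano manifolds see \cite{FRS21}, and \cite{Dre87} for the case of two vertices.
\end{parg}

\begin{parg}\label{special}
We call a representation \emph{special} if there are $i\in I_-$, $j\in I_+$, a non-zero vector $v\in\C^{d_i}$, and a non-zero linear form $\beta$ on $\C^{d_j}$, such that $\beta(\varphi(v))=0$ for every arrow $\varphi$ from $i$ to $j$. For fixed $v$ and $\beta$ these are $mn_{ij}$ independent linear conditions. So the special representations form a closed $G$-invariant subset of $U^m$, of codimension at least $m-|d|$. Let $\Sigma\subset M_m$ be the corresponding closed subset; then
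\begin{equation}\label{dimSigma}
\dim\Sigma\le\dim M_m-m+|d|.
\end{equation}

A non-zero proper subrepresentation $F$ has $\theta(\dim F)>0$ in each of the following two cases:
\begin{equation}\label{harmless}
F_i=0\ \text{ for all }i\in I_-,\qquad\text{or}\qquad F_j=\C^{d_j}\ \text{ for all }j\in I_+.
\end{equation}
A non-special representation has no other subrepresentations, so it is stable. Therefore, for $m\ge|d|+2$, the unstable locus has codimension at least $2$ in $U^m$, and $\Pic(M_m)$ is the group of characters of $G$:
\begin{equation}\label{picard}
\Pic(M_m)=\{\eta\in\Z^I\,|\,\eta(d)=0\}.
\end{equation}
Here $\eta$ corresponds to $\bigotimes(\det\U_i)^{\otimes\eta_i}$. Dually, the lattice of integral classes of one-cycles is $\Z^I/\Z d$.
\end{parg}

\begin{parg}\label{bundle}
Let $m'\le m$. If the first $m'$ components of a point of $U^m$ form a stable representation, then the point is stable. Such points define an open subset of $M_m$, which is the total space of the vector bundle $\E^{\oplus(m-m')}$ over $M_{m'}$. On this open subset, $H$ is the pull-back of the polarization $H$ of $M_{m'}$.

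We set
$$m_0:=2u+|d|\qquad\text{and}\qquad B:=M_{m_0}.$$
From now on we assume that $m\ge m_0$, and we identify $B$ with the zero section in $M_m$. For $m'=m_0$ the complement of the open subset above has codimension at least $2$, by \ref{special}. Hence for every $h$:
\begin{equation}\label{sections}
H^0(M_m,hH)=\bigoplus_{p\ge0}H^0\Big(B,\Sym^p\big((\E^*)^{\oplus(m-m_0)}\big)\otimes\ol_B(hH)\Big).
\end{equation}
Finally, we fix $k_0\ge1$ such that $hH$ is very ample on $B$ for every $h\ge k_0$.
\end{parg}

\begin{lemma}\label{veryample}
For every $m\ge m_0$ and every $h\ge k_0$, the divisor $hH$ is very ample on $M_m$.
\end{lemma}
\begin{proof}
The action of $\GL_m$ on $U\otimes\C^m$ commutes with $G$, so $\GL_m$ acts on $M_m$ and preserves $H$. Let $\xi\subset M_m$ be a subscheme of length $2$. It lifts to a morphism $\xi\to U^m$, that is, to an element of $(U\otimes\ol_\xi)\otimes\C^m$. Since $\dim(U\otimes\ol_\xi)=2u\le m_0$, some element of $\GL_m$ moves this tensor into $(U\otimes\ol_\xi)\otimes\C^{m_0}$. We may thus assume that $\xi\subset B$. Now $H^0(B,hH)$ surjects onto $H^0(\xi,hH_{|\xi})$, and $H^0(M_m,hH)$ surjects onto $H^0(B,hH)$ by \eqref{sections}.
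\end{proof}

The next lemma reads the degree of a rational curve from the splitting of the universal bundles. Sun \cite{Sun05} uses the same method on moduli spaces of vector bundles on a curve.

\begin{lemma}\label{degrees}
Let $g\colon\pr^1\to M_m$ be a non-constant morphism.
\begin{enumerate}[(1)]
\item There is a subvector $e$ such that $\deg g^*H\ge\theta(e)>0$.
\item If $g(\pr^1)\not\subseteq\Sigma$, then $g$ is free, and $\deg g^*H\in\sum_{i\in I}\Z_{\ge0}\,|\theta_i|$.
\end{enumerate}
\end{lemma}
\begin{proof}
Split each $g^*\U_i$ into line bundles. For $s\in\Z$, let $F^s_i$ be the sum of the summands of degree at least $s$, and set $e^s:=(\rk F^s_i)_{i\in I}$. The arrows map $F_i^s$ to $F_j^s$, so by stability either $e^s\in\{0,d\}$, or $e^s$ is a subvector with $\theta(e^s)>0$. We have
$$\deg g^*\U_i=\sum_{s\ge1}e^s_i-\sum_{s\le0}(d_i-e^s_i),$$
and $\theta(d)=0$, hence $\deg g^*H=\sum_s\theta(e^s)$. This is a sum of non-negative terms, and it is positive because $H$ is ample. This proves (1).

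Suppose that for some $i\in I_-$ and $j\in I_+$, a summand $L$ of $g^*\U_i$ has larger degree than a summand $L'$ of $g^*\U_j$. Then every arrow from $i$ to $j$ induces the zero map $L\to L'$, so that $g(\pr^1)\subseteq\Sigma$.

Thus if $g(\pr^1)\not\subseteq\Sigma$, after a common twist, the summands of $g^*\U_i$ have degree $\le0$ for $i\in I_-$, and degree $\ge0$ for $i\in I_+$. Then $g^*\E$ is globally generated, and so is $g^*T_{M_m}$. Moreover $\deg g^*H=\sum_{i\in I}|\theta_i|\cdot|\deg g^*\U_i|$, and we get (2).
\end{proof}

\begin{lemma}\label{curves}
Let $e$ be a subvector with $\theta(e)>0$. Then there is a smooth rational curve $C_e\subset B$ such that, up to a common twist,
$${\U_i}_{|C_e}\cong\ol_{\pr^1}(1)^{\oplus e_i}\oplus\ol_{\pr^1}^{\oplus(d_i-e_i)}\quad\text{for every }i\in I.$$
In particular $C_e$ has class $e$ in $\Z^I/\Z d$, and $H\cdot C_e=\theta(e)$.
\end{lemma}
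\begin{proof}
Write $\C^{d_i}=E_i\oplus E_i'$ with $\dim E_i=e_i$. Let $U_e\subseteq U$ be the subspace where every arrow from $i$ to $j$ maps $E_i$ into $E_j$, and choose $z\in U^u$ whose $u$ components span $U_e$.

We show that $z$ is stable. Let $F$ be a non-zero proper subrepresentation; it is preserved by every element of $U_e$. If $F_i\not\subseteq E_i$ for some $i\in I_-$, then $F_j=\C^{d_j}$ for all $j\in I_+$. So, apart from the cases \eqref{harmless}, we have $F_i\subseteq E_i$ for all $i\in I_-$, and one of these $F_i$ is non-zero. Then $F_j\supseteq E_j$ for all $j\in I_+$, and hence $\theta(\dim F)\ge\theta(e)>0$.

Write $z=z'+z''$, where $z'$ is block diagonal and $z''$ consists of the blocks $E_i'\to E_j$, and set $z(s):=z'+sz''$. For $s\neq0$ the representation $z(s)$ is isomorphic to $z$. On the other hand $z(0)$ is decomposable, hence not stable; in particular $z''\neq0$.

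On $\pr^1$, with coordinates $[s_0:s_1]$, the tuple
$$\big(z(s_0),\,z(s_1),\,0,\dotsc,0\big)\in U^u\times U^u\times U^{m_0-2u}$$
defines arrows between the bundles $(E_i\otimes\ol_{\pr^1}(1))\oplus(E_i'\otimes\ol_{\pr^1})$. At every point one of $z(s_0)$ and $z(s_1)$ is stable, so we obtain a morphism $g\colon\pr^1\to B$.

Let $B'\subset B$ be the open subset where the first $u$ components are stable; it is a vector bundle over $M_u$. We have $g^{-1}(B')=\{s_0\neq0\}$, and $g$ maps this chart isomorphically onto an affine line in the fiber over $[z]$. By symmetry $g$ is also an embedding on $\{s_1\neq0\}$. Since $g([0:1])\notin B'$, we conclude that $g$ is an embedding, and we set $C_e:=g(\pr^1)$.
\end{proof}

\section{Fano manifolds with locally unsplit families of degrees $ra$ and $rb$}\label{proofmain}
In this section we prove Theorem \ref{main}. We apply section \ref{quivers} to the Kronecker quiver: $I_-$ and $I_+$ have one element each, and
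$$d=(a,b),\qquad\theta=(-b,a),\qquad n_{ij}=t=1.$$
Condition \eqref{coprime} holds because $a$ and $b$ are coprime, and \eqref{balanced} is clear. By \eqref{canonical} and \eqref{picard} we have $\Pic(M_m)=\Z H$ and $-K_{M_m}=mH$.

\bigskip

\noindent\emph{Proof of Theorem \ref{main}.}

\begin{parg}\label{constants}
We first fix the constants that do not depend on $m$. Lemma \ref{curves}, applied to the subvectors $(0,1)$ and $(a-1,b)$, gives two smooth rational curves $C_a,C_b\subset B$. For $\delta\in\{a,b\}$ we have
\begin{equation}\label{splitting}
H\cdot C_\delta=\delta\qquad\text{and}\qquad
\E_{|C_\delta}\cong\ol_{\pr^1}(1)^{\oplus\delta}\oplus\ol_{\pr^1}^{\oplus(ab-\delta)}.
\end{equation}
Set $P:=2k_0D+k_0^2D^2$. By Serre vanishing on $B$, we can choose an integer
$$k\ge\max\{k_0,\ m_0,\ 2(P+1)\}$$
such that for every $h\ge k$ and $C\in\{C_a,C_b\}$, both maps
\begin{equation}\label{serre}
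\begin{aligned}
H^0\big(B,\I_{C/B}(hH)\big)&\longrightarrow H^0\big(C,\Nb^*_{C/B}(hH)\big),\\
H^0\big(B,\E^*(hH)\big)&\longrightarrow H^0\big(C,\E^*(hH)_{|C}\big)
\end{aligned}
\end{equation}
are surjective.
\end{parg}

\begin{parg}\label{defX}
Now take $m\ge m_0$ large, and set $M:=M_m$. We can write
$$m-r=k_1+\cdots+k_c\quad\text{with every }k_j\in\{k,k+1\}.$$
Then $c\le m/k$, so that $c(P+1)\le m/2$. Since $\dim M=mab-a^2-b^2+1$, we may assume that $\dim M-c\ge3$, and also that
\begin{equation}\label{large}
m>2(a+b+rD).
\end{equation}

Set $\mathcal{F}:=\bigoplus_{j=1}^cH^0(M,k_jH)$, and for $f=(f_1,\dotsc,f_c)\in\mathcal{F}$ let $X_f\subset M$ be the zero scheme of $f$. We take $X:=X_f$ for general $f$. By Lemma \ref{veryample} and Bertini's theorem, $X$ is smooth of dimension $\dim M-c$, and it is not contained in $\Sigma$. By adjunction $-K_X=rH$, and by the Lefschetz theorem $\Pic(X)=\Z H$.
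\end{parg}

\begin{parg}\label{existence}
We show that $X$ contains a smooth free rational curve of $H$-degree $\delta$, for $\delta\in\{a,b\}$.

Set $C:=C_\delta\subset B\subset M$. By \ref{bundle} we have
$$\Nb_{C/M}\cong\Nb_{C/B}\oplus\E_{|C}^{\oplus(m-m_0)}.$$
The bundle $\Nb_{C/B}$ is a quotient of $\E_{|C}^{\oplus m_0}$, so it is globally generated, and its degree is $m_0\delta-2\le k_1\delta$. By \eqref{splitting}, the rest of $\Nb_{C/M}$ is a sum of line bundles of degrees $0$ and $1$. Moreover $r\delta\ge2$, hence
$$\deg\Nb_{C/M}=m\delta-2\ge(m-r)\delta=k_1\delta+\cdots+k_c\delta.$$
Therefore we can group the summands as
$$\Nb_{C/M}\cong\mathscr{G}_1\oplus\cdots\oplus\mathscr{G}_c\oplus\mathscr{G}',$$
where $\mathscr{G}_1$ contains $\Nb_{C/B}$, every term is globally generated, and $\deg\mathscr{G}_j=k_j\delta$. By Lemma \ref{trivialkernel} there is a surjection
$$\alpha\colon\Nb_{C/M}\longrightarrow\bigoplus_{j=1}^c\ol_C(k_jH)$$
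with globally generated kernel.

Consider the terms $p=0$ and $p=1$ in \eqref{sections}. Together with \eqref{serre}, they show that the map
$$H^0\big(M,\I_{C/M}(k_jH)\big)\longrightarrow H^0\big(C,\Nb^*_{C/M}(k_jH)\big)$$
is surjective for every $j$. So there is $f^0\in\mathcal{F}$ that vanishes on $C$, and whose differential along $C$ is $\alpha$. Then $X_{f^0}$ is smooth of codimension $c$ along $C$, and $\Nb_{C/X_{f^0}}=\ker\alpha$. Hence $C$ is a free curve in the smooth locus of $X_{f^0}$. The family $\{X_f\}_{f\in\mathcal{F}}$ is smooth over $\mathcal{F}$ in a neighbourhood of $C$, so $C$ deforms to a smooth free rational curve on the general $X_f$.
\end{parg}

\begin{parg}\label{chains}
By a \emph{chain} of degree $\delta$ we mean a sequence of morphisms $g_1,\dotsc,g_s\colon\pr^1\to M$, with $s\ge1$, such that:
\begin{itemize}
\item each $g_l$ is birational onto its image;
\item the images are pairwise distinct, none is contained in $\Sigma$, and their $H$-degrees add up to $\delta$;
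\item $g_1(0)\in\Sigma$, and $g_{l+1}(0)=g_l(\infty)$ for $1\le l<s$.
\end{itemize}
The \emph{endpoint} of the chain is $g_s(\infty)$. We show that the endpoints of the chains of degree at most $D$ contained in $X$ are not dense in $X$.

Fix $\delta\le D$. The chains of degree $\delta$ form a constructible subset of a scheme of finite type. By Lemma \ref{degrees}(2) every $g_l$ is free in $M$, so once $g_l(0)$ is given, $g_l$ depends on at most $m\deg g_l^*H$ parameters. Thus this subset has dimension at most $\dim\Sigma+m\delta$.

The image of a chain is a reduced curve of degree $\delta$. By Lemmas \ref{conditions} and \ref{veryample}, the elements of $\mathcal{F}$ vanishing on it form a subspace of codimension at least
$$\sum_{j=1}^c(k_j\delta-P)=(m-r)\delta-cP.$$
Hence, for general $f$, the set of chains of degree $\delta$ contained in $X=X_f$ has dimension at most $\dim\Sigma+r\delta+cP$. Using \eqref{dimSigma}, the equality $\dim M=\dim X+c$, and \eqref{large}, we get
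\begin{align*}
\dim\Sigma+r\delta+cP&\le\dim X-m+a+b+rD+c(P+1)\\
&\le\dim X-\frac m2+a+b+rD<\dim X,
\end{align*}
and the claim follows.

Let $X_0\subset X$ be the complement of the union of $\Sigma\cap X$ with the closure of the set of these endpoints. It is a dense open subset of $X$.
\end{parg}

\begin{parg}\label{disjoint}
We prove 1). Let $\Gamma\subset X$ be a connected union of rational curves with $H\cdot\Gamma\le D$, containing a point $x\in X_0$. By Lemma \ref{degrees}(2), it is enough to show that $\Gamma\cap\Sigma=\emptyset$.

Suppose otherwise, and choose a shortest sequence $\Gamma_1,\dotsc,\Gamma_s$ of irreducible components of $\Gamma$ for which there are points
$$p_0\in\Gamma_1\cap\Sigma,\qquad p_l\in\Gamma_l\cap\Gamma_{l+1}\ \ (1\le l<s),\qquad p_s=x\in\Gamma_s.$$
By minimality the $\Gamma_l$ are pairwise distinct, and $\Gamma_l\cap\Sigma=\emptyset$ for $l\ge2$. As $x\notin\Sigma$, we have $p_1\notin\Sigma$, so that $\Gamma_1\not\subseteq\Sigma$ and $p_0\neq p_1$. For $l\ge2$ we also have $p_{l-1}\neq p_l$, since otherwise $\Gamma_l$ could be omitted.

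We can therefore choose normalizations $g_l\colon\pr^1\to\Gamma_l$ with $g_l(0)=p_{l-1}$ and $g_l(\infty)=p_l$. They form a chain in $X$, of degree at most $D$, with endpoint $x$. This contradicts $x\in X_0$.
\end{parg}

\begin{parg}
By \ref{existence}, $X$ has dominating families of $H$-degrees $a$ and $b$. A general member of any dominating family meets $X_0$, so by 1) it cannot have $H$-degree smaller than $a$. This proves 2).

For 3) we check, as in \cite[\S 5]{CD15}, that the limit cycles through a point of the open subset $X_0$ are integral. Let $V$ be a dominating family of $H$-degree $\delta\in\{a,b\}$, and let $x\in X_0$. Let $\sum\mu_l\Gamma_l$ be a limit in $\Chow(X)$ of curves of $V$ through $x$. Its support is a connected union of rational curves containing $x$, of degree at most $\delta\le D$. By 1), the equality
$$\delta=\sum\mu_l\,(H\cdot\Gamma_l)$$
expresses $\delta$ as a sum of $\sum\mu_l$ non-zero elements of $\Z_{\ge0}\,a+\Z_{\ge0}\,b$.

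There can be only one term. For $\delta=a$ this holds because $a$ is the least non-zero element. For $\delta=b$, if there were two or more terms, each would be smaller than $b$, hence a multiple of $a$; but $a$ does not divide $b$. So the limit cycle is an integral rational curve, and the members of $V$ through $x$ form a proper family. Thus $V$ is locally unsplit.
\qed
\end{parg}

\section{Fano manifolds with a class of degree one and large pseudoindex}\label{proofsecond}
We start with the toric case, where the two invariants $\nu_X$ and $\iota_X$ agree.

\begin{remark}\label{toric}
Let $X$ be a toric Fano manifold. Every extremal ray of $\NE(X)$ is generated by an invariant curve that has degree at most one on each invariant prime divisor (see \cite{Rei83}). Write a non-zero integral class $\gamma\in\NE(X)$ as $\sum\lambda_j[C_j]$, with $\lambda_j\ge0$ and $C_j$ such curves. Since $-K_X$ is the sum of the invariant prime divisors, one of them has degree at least one on $\gamma$. Hence $\sum\lambda_j\ge1$ and $-K_X\cdot\gamma\ge\iota_X$, so that $\nu_X=\iota_X$.
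\end{remark}

\noindent\emph{Proof of Theorem \ref{second}.}

\begin{parg}\label{vectors}
Set $I:=\{1,\dotsc,7\}$, and consider the following vectors in $\Z^7$:
\begin{align*}
d&:=(1,1,1,\,3N,3N,3N,\,3N), & e^1&:=(1,0,0,\,0,3N,3N,\,0),\\
\gamma&:=(0,0,0,\,1,1,1,\,-1), & e^2&:=(0,1,0,\,3N,0,3N,\,0),\\
& & e^3&:=(0,0,1,\,3N,3N,0,\,0).
\end{align*}
They satisfy
\begin{equation}\label{relation}
e^1+e^2+e^3=d+3N\gamma.
\end{equation}
Let $\Lambda\subset\Q^7$ be the span of $e^1,e^2,e^3$, and $\gamma$; it contains $d$.

We claim that the only subvectors in $\Lambda$ are the $e^l$ and the $d-e^l$. Indeed, let $e=\sum\varepsilon_le^l+s\gamma$ be a subvector. Its first three coordinates show that every $\varepsilon_l$ is $0$ or $1$. Up to replacing $e$ with $d-e$, at most one $\varepsilon_l$ is non-zero. Then one of the next three coordinates of $e$ equals $s$, while the last coordinate equals $-s$. So $s=0$, and the claim follows.
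\end{parg}

\begin{parg}\label{choicetheta}
The linear form $\eta:=(N,N,N,\,0,0,0,\,-1)$ satisfies $\eta(d)=0$, $\eta(\gamma)=1$, and $\eta(e^l)=N$. Choose an integral linear form $\kappa$ that vanishes on $\Lambda$, and on none of the finitely many subvectors outside $\Lambda$. Set $\theta:=\eta+L\kappa$, where $L$ is a large integer. By \ref{vectors} we have
\begin{equation}\label{values}
\theta(d)=0,\qquad\theta(\gamma)=1,\qquad\theta(e^l)=N,
\end{equation}
and $|\theta(e)|\ge N$ for every subvector $e$.

In particular no $\theta_i$ is zero, and both signs occur. We split $I$ according to these signs, and choose $n_{ij}$ and $t$ as in \ref{data}, so that $u=t^2$. Then section \ref{quivers} applies. The manifold $M_m$ has Picard number $6$ by \eqref{picard}, and every rational curve in it has $H$-degree at least $N$ by Lemma \ref{degrees}(1).
\end{parg}

\begin{parg}
Let $m\ge3m_0$, and set $M:=M_m$. Three disjoint sets of $m_0$ coordinates of $\C^m$ give three pairwise disjoint copies of $B$ in $M$. By Lemma \ref{curves}, we find pairwise disjoint smooth rational curves $C_1,C_2,C_3\subset M$, with classes $e^1,e^2,e^3$. Let $C$ be their union.

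In the embedding of $M$ given by $k_0H$, each $C_l$ has degree $Nk_0$. Hence it is cut out, as a scheme, by forms of degree $Nk_0$ (see \cite[Example 1.8.38]{Laz04}). The ideal sheaf $\I_{C/M}$ is the product of those of the $C_l$. Using Lemma \ref{veryample}, we deduce that $\I_{C/M}(hH)$ is globally generated for every
$$h\ge k:=3Nk_0^2+k_0.$$
Notice that $k$ does not depend on $m$. For large $m$ we can write $mt-1=k_1+\cdots+k_c$ with every $k_j\in\{k,k+1\}$. Since $c\le mt/2$ and $\dim M=mt^2-\dim G$, we may also assume that $\dim M-c\ge3$.
\end{parg}

\begin{parg}
Let $X\subset M$ be the zero scheme of general sections $f_j\in H^0(M,\I_{C/M}(k_jH))$, for $j=1,\dotsc,c$. By Bertini's theorem, $X$ is smooth of codimension $c$ outside $C$. Along $C$, the differentials of the $f_j$ give a map
$$\Nb_{C/M}\longrightarrow\bigoplus_{j=1}^c\ol_C(k_jH).$$
This map is general in a space of sections that generates the bundle of such homomorphisms. So it drops rank in codimension at least $\dim M-c\ge3$, that is, nowhere on $C$. Therefore $X$ is smooth.

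By \eqref{canonical} and adjunction we have $-K_X=H$, so $X$ is Fano. By the Lefschetz theorem $\Pic(X)\cong\Pic(M)$. Hence $\rho_X=6$, and the lattice of integral classes of one-cycles on $X$ is $\Z^7/\Z d$.

By \ref{choicetheta}, every rational curve in $X$ has anticanonical degree at least $N$, and $C_1\subset X$ has degree $N$. Thus $\iota_X=N$. On the other hand, \eqref{relation} shows that the integral class $\gamma$ satisfies
$$\gamma=\frac1{3N}\big([C_1]+[C_2]+[C_3]\big)\in\NE(X),$$
and $-K_X\cdot\gamma=\theta(\gamma)=1$ by \eqref{values}. Therefore $\nu_X=1$.
\qed
\end{parg}

\end{document}
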